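# The cohomology rings of quiver Grassmannians of Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerulli Irelli, Esposito, Fang and Fourier defined a specialization map between the cohomology rings of quiver Grassmannians of Dynkin type. They proved that it is surjective in type A, and asked for a presentation of these rings. We prove surjectivity for all Dynkin quivers and show that it fails for every other acyclic quiver. We also present the integral cohomology ring of every quiver Grassmannian of Dynkin type by explicit generators and relations, and thereby determine the kernel of every specialization map.

## 1. Introduction

Throughout, $Q$ is a finite acyclic quiver and representations are complex and finite-dimensional. Varieties are reduced but may be reducible. Cohomology has integer coefficients unless stated otherwise. We write $[L,M]=\dim\operatorname{Hom}(L,M)$, and $\langle-,-\rangle$ for the Euler form.

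The quiver Grassmannian $\mathrm{Gr}_e(M)$ parametrizes subrepresentations $U\subset M$ of dimension vector $e$. It carries tautological bundles $\mathcal U_i$, $i\in Q_0$. Their Chern classes define a ring homomorphism
$$\kappa_M:\Lambda_e=\mathbb Z[c_{i,k}: i\in Q_0,\ 1\le k\le e_i]\longrightarrow H^*(\mathrm{Gr}_e(M)),\qquad c_{i,k}\mapsto c_k(\mathcal U_i).$$
Let $I_e(M)$ be its kernel. We write $M\le_{\deg}N$ if $N$ lies in the orbit closure of $M$. In that case there are specialization maps $H^*(\mathrm{Gr}_e(N))\to H^*(\mathrm{Gr}_e(M))$, recalled in §2.1.

### Previous results

* Cerulli Irelli, Esposito, Fang and Fourier [CEFF] proved that for Dynkin quivers the specialization map is independent of choices. In **type A** they proved that it is surjective, and hence that $\kappa_M$ is surjective. This generalized a theorem of Lanini and Strickland [LS]. They left types D and E open, and posed the problem of describing $I_e(M)$.
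* Cerulli Irelli, Esposito, Franzen and Reineke [CEFR] proved that $\kappa_M$ is surjective for **rigid** $M$, where $\mathrm{Gr}_e(M)$ is smooth. Maksimau [Ma] extended their decomposition of the diagonal to flags. Affine pavings in Dynkin type were constructed in [CEFR, Ma, Zh].
* Dong [Do], studying a conjecture of Kamnitzer, Knutson and Mirković, gave a presentation of the complex cohomology in **type A**. His argument is written for the equioriented quiver. His relations are degree bounds on products of Chern polynomials, indexed by chamber weights. Our relations have the same shape.

### New results

For a sequence $e=(e^1,\dots,e^n)$ of dimension vectors, let $\mathrm{Fl}_e(M)$ be the variety of flags of subrepresentations $U^1\subset\dots\subset U^n\subset M$ with $\dim U^j=e^j$.

Call $M$ *Ext-ordered* if $M=R_1\oplus\dots\oplus R_m$ with $\operatorname{Ext}^1(R_a,R_b)=0$ for all $a\le b$. Every representation with rigid regular part is Ext-ordered: list the preprojective summands in Auslander–Reiten order, then the regular part, then the preinjective summands in Auslander–Reiten order. In particular, every representation of a Dynkin quiver is Ext-ordered.

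**Theorem A (generators).** *If $M$ is Ext-ordered, then the ring $H^*(\mathrm{Fl}_e(M))$ is generated by the Chern classes of the tautological bundles. In particular, $\kappa_M$ is surjective.*

For a representation $L$ put
$$g_i(L)=\Big(\sum_{\alpha:j\to i}\dim L_j\Big)-\dim L_i,$$
so that $\langle L,e\rangle=-\sum_i g_i(L)e_i$. Define $\gamma_{L,k}\in\Lambda_e$ by
$$\sum_{k\ge0}\gamma_{L,k}\,t^k=\prod_{i\in Q_0}\left(1+c_{i,1}t+\dots+c_{i,e_i}t^{e_i}\right)^{g_i(L)},$$
and set $\gamma_{L,k}=0$ for $k<0$. Define the ideal
$$J_e(M)=\big(\gamma_{L,k}\ :\ L\text{ indecomposable preprojective},\ k>[L,M]-\langle L,e\rangle\big)\subset\Lambda_e .$$
For a Dynkin quiver all representations are preprojective, so $L$ runs over the positive roots.

**Theorem B (relations).** *If $Q$ is Dynkin, then for all $M$ and $e$ the map $\kappa_M$ induces an isomorphism*
$$H^*(\mathrm{Gr}_e(M))\cong\Lambda_e/J_e(M).$$
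*More generally, if $Q$ is any acyclic quiver and $M$ is preprojective, then*
$$H^*(\mathrm{Gr}_e(M))\cong H^*_{G_e}(\mathrm{Rep}_e^{\mathrm{pp}})/(J_e(M)).$$
*Here $G_e=\prod_i GL_{e_i}$, we identify $\Lambda_e=H^*_{G_e}(\mathrm{pt})$, and $\mathrm{Rep}_e^{\mathrm{pp}}$ is the preprojective locus in the representation space $\mathrm{Rep}_e$.*

**Theorem C (specialization).**

1. *If $M\le_{\deg}N$ and $M$ is Ext-ordered, then every specialization map $H^*(\mathrm{Gr}_e(N))\to H^*(\mathrm{Gr}_e(M))$ is surjective. This covers all degenerations in types A, D and E.*
2. *If $Q$ is Dynkin, the kernel is the ideal generated by the classes $\kappa_N(\gamma_{L,k})$ with $L$ indecomposable and $[L,M]<k+\langle L,e\rangle\le[L,N]$.*
3. *All specialization maps for $Q$ are surjective if and only if $Q$ is Dynkin.*

To my knowledge, surjectivity is new in types D and E. So is the presentation, which in type A extends Dong's to all orientations and to integer coefficients.

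Theorem A is proved by detecting homology classes with Euler classes, one stratum at a time. For Theorem B, we show that replacing the two ends of an almost split sequence by its middle term imposes exactly one relation. We then reverse such replacements until no relations remain in a given range of degrees.

## 2. Preliminaries

For a quiver flag variety $X$, let $\mathrm{Taut}(X)\subset H^*(X)$ be the subring generated by the Chern classes of the tautological bundles. We use standard Auslander–Reiten theory as in [ARS].

### 2.1. Specialization

Let $\varpi:\mathcal X\to\mathrm{Rep}_d$ be the proper family whose fibre over $M$ is $\mathrm{Gr}_e(M)$. Let $M\le_{\deg}N$. By properness and constructibility, $N$ has an open neighbourhood $\Omega$ such that $H^*(\varpi^{-1}\Omega)\to H^*(\mathrm{Gr}_e(N))$ is an isomorphism. Choose $g\in G_d$ with $gM\in\Omega$. Following [CEFF], a *specialization map* is a composite
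$$\mathrm{sp}:H^*(\mathrm{Gr}_e(N))\cong H^*(\varpi^{-1}\Omega)\to H^*(\mathrm{Gr}_e(gM))\cong H^*(\mathrm{Gr}_e(M)).$$
The tautological bundles are defined on all of $\mathcal X$ and are $G_d$-equivariant. Therefore
$$\mathrm{sp}\circ\kappa_N=\kappa_M,\qquad\text{and hence}\qquad I_e(N)\subset I_e(M).\tag{1}$$

### 2.2. Bundles of homomorphisms

For representations $R$ and $M$, the map
$$\delta:C^0(R,M)=\bigoplus_i\operatorname{Hom}_{\mathbb C}(R_i,M_i)\longrightarrow C^1(R,M)=\bigoplus_{\alpha:i\to i'}\operatorname{Hom}_{\mathbb C}(R_i,M_{i'}),$$
given by $\delta(\phi)_\alpha=M_\alpha\phi_i-\phi_{i'}R_\alpha$, has kernel $\operatorname{Hom}(R,M)$ and cokernel $\operatorname{Ext}^1(R,M)$.

Let $A$ and $B$ be flags of subrepresentations of $R$ and $M$, both of length $n$. A family of maps $\phi^j:A^j\to M/B^j$ is *compatible* if $\phi^{j+1}|_{A^j}\equiv\phi^j \pmod{B^{j+1}}$ for all $j$. Replacing linear maps $R_i\to M_{i'}$ by compatible families of linear maps $A^j_i\to M_{i'}/B^j_{i'}$ gives a complex
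$$\delta:C^0(A,M/B)\to C^1(A,M/B).$$
We denote its kernel by $\operatorname{Hom}(A,M/B)$. For $n=1$ this is the usual Hom space.

**Lemma 1.** *Suppose $\operatorname{Ext}^1(R,M)=0$. Then this $\delta$ is surjective for all $A$ and $B$. The spaces $\operatorname{Hom}(A,M/B)$ form a vector bundle on $\mathrm{Fl}_f(R)\times\mathrm{Fl}_e(M)$, whose Chern classes are integral polynomials in the tautological Chern classes of the two factors.*

*Proof.* Choose splittings $A_i^j=A_i^{j-1}\oplus D_i^j$. A compatible family of linear maps is the same as an arbitrary collection of maps $D_i^j\to M_{i'}/B^j_{i'}$. In particular, it is induced by a linear map $R_i\to M_{i'}$. Thus $C^\bullet(A,M/B)$ is a quotient of the complex $C^\bullet(R,M)$, and $\delta$ is surjective.

As $A$ and $B$ vary, $C^0$ and $C^1$ are vector bundles, filtered with subquotients $\operatorname{Hom}_{\mathbb C}(A_i^j/A_i^{j-1},M_{i'}/B_{i'}^j)$. The kernel is therefore a vector bundle with total Chern class $c(C^0)/c(C^1)$. ∎

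### 2.3. A stratification

The following stratification is standard [CC, CEFR, Ma]. Let $M=R\oplus M'$, let $p:M\to R$ be the projection, and let $X=\mathrm{Fl}_e(M)$. Put
$$X_f=\{U\in X:\dim p(U)=f\},\qquad F_f=\mathrm{Fl}_f(R)\times\mathrm{Fl}_{e-f}(M').$$
The variety $X_f$ is isomorphic to the variety of triples $(A,B,\phi)$ with $(A,B)\in F_f$ and $\phi\in\operatorname{Hom}(A,M'/B)$. The correspondence is
$$A=p(U),\qquad B=U\cap M',\qquad U^j=\{(x,y)\in A^j\oplus M': y+B^j=\phi^j(x)\}.\tag{2}$$
Fix a total order on the indices $f$ refining the componentwise order. The corresponding unions of strata $X_{\le f}$ and $X_{<f}$ are closed, by semicontinuity of rank.

Call a projective variety *good* if its integral homology is free and spanned by classes of irreducible closed subvarieties. A good variety has no odd homology. Its homology and cohomology over a field $\mathbb F$ are obtained by tensoring with $\mathbb F$, and have dimension equal to the Euler characteristic $\chi$. Products of good varieties are good.

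**Lemma 2.** *Suppose that $\operatorname{Ext}^1(R,M')=0$ and that all $F_f$ are good. Then $X_f\to F_f$ is a vector bundle and $X$ is good. With coefficients in $\mathbb Z$ or in a field, there are exact sequences*
$$0\to H_*(X_{<f})\to H_*(X_{\le f})\to H_*(F_f)\to0 .$$
*For an irreducible closed $Z\subset F_f$, let $\widetilde Z$ be the closure in $X$ of the restricted bundle $X_f|_Z$. Then the last map, which shifts degrees, sends $[\widetilde Z]$ to $[Z]$.*

*Proof.* The first claim follows from (2) and Lemma 1. Hence the Borel–Moore homology of $X_f$ is $H_*(F_f)$ with an even shift. By induction on $f$, the long exact sequence for $X_{<f}\subset X_{\le f}$ breaks into the stated short exact sequences, and $X_{\le f}$ is good. ∎

### 2.4. Localized Euler classes

**Lemma 3.** *Let $P$ be a projective variety of pure dimension and $V$ a vector bundle of rank $r$ on $P$. Let $u$ be a continuous section of $V$ whose zero set is a closed subvariety $K$. Let $K'\subset K$ be a closed subvariety such that $K^\circ=K\setminus K'$ is irreducible of codimension $r$ in $P$.*

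*Suppose that near some point of $K^\circ$ both $P$ and $K^\circ$ are smooth, and $u$ is $C^\infty$ and transverse to the zero section. Then in $H_*(P)$,*
$$c_r(V)\cap[P]=\pm[\overline{K^\circ}]+(\text{a class coming from }H_*(K')).$$
*The sign is $+$ if $u$ is holomorphic.*

*Proof.* Pulling back the Thom class along $u$ gives a lift of $c_r(V)$ to $H^{2r}(P,P\setminus K)$. Its cap product with $[P]$ is a class $\zeta\in H_{2\dim K^\circ}(K)$ mapping to $c_r(V)\cap[P]$. This construction commutes with restriction to open subsets in Borel–Moore homology [Fu, §19.1].

Since $K^\circ$ is irreducible, $\zeta|_{K^\circ}$ is an integer multiple of its fundamental class. The multiple can be computed near the given point, where transversality shows that it is $\pm1$, and $+1$ in the holomorphic case. So $\zeta\mp[\overline{K^\circ}]$ restricts to zero on $K^\circ$, and therefore comes from $K'$. ∎

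## 3. Proof of Theorem A

We first recall the rigid case [CEFR, Ma], which uses the diagonal argument of Ellingsrud and Strømme [ES].

**Lemma 4.** *If $\operatorname{Ext}^1(R,R)=0$, then $G=\mathrm{Fl}_f(R)$ is smooth of pure dimension, with tangent spaces $T_AG=\operatorname{Hom}(A,R/A)$. Moreover $G$ is good and $H^*(G)=\mathrm{Taut}(G)$.*

*Proof.* In the product of the flag varieties of the spaces $R_i$, the variety $G$ is the zero locus of the section of $C^1(A,R/A)$ induced by the maps $R_\alpha$. At a zero, the derivative of this section is $\delta$, which is surjective by Lemma 1. This proves the first statement.

On $G\times G$, consider the bundle with fibre $\operatorname{Hom}(A',R/A)$ at $(A',A)$. The section induced by $\mathrm{id}_R$ vanishes exactly on the diagonal, transversally. By Lemma 1, the class of the diagonal is therefore $\sum a_\nu\times b_\nu$ with $a_\nu,b_\nu$ tautological. Hence every $x\in H^*(G)$ equals $\sum(\int_G xa_\nu)\,b_\nu$. So $H^*(G)$ is tautological and torsion-free, and $G$ is good by Poincaré duality. ∎

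Let $M=R_1\oplus\dots\oplus R_m$ be Ext-ordered. We prove by induction on $m$ that $X=\mathrm{Fl}_e(M)$ is good and that $H^*(X)=\mathrm{Taut}(X)$. The case $m=0$ is trivial.

Put $R=R_1$ and $M'=R_2\oplus\dots\oplus R_m$, so that $\operatorname{Ext}^1(R,M)=0$. By induction and Lemmas 2 and 4, $X$ is good.

**Claim.** *For every field $\mathbb F$, each nonzero $\alpha\in H_*(X;\mathbb F)$ pairs nontrivially with a tautological class.*

The claim says that the finitely generated group $H^*(X)/\mathrm{Taut}(X)$ vanishes after tensoring with any field. So it implies the theorem.

To prove the claim, take the first $f$ such that $\alpha$ comes from $X_{\le f}$. Write $F_f=G\times X'$, with $G=\mathrm{Fl}_f(R)$ and $X'=\mathrm{Fl}_{e-f}(M')$. By Lemma 2,
$$\alpha=\sum_Z\lambda_Z[\widetilde Z]+\alpha',$$
where $\alpha'$ comes from $X_{<f}$ and $\beta=\sum\lambda_Z[Z]$ is nonzero in $H_*(F_f;\mathbb F)$.

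On $G\times X$, Lemma 1 provides a vector bundle $V$ with fibre $\operatorname{Hom}(A,M/U)$ at $(A,U)$. The inclusion $R\subset M$ induces a section $s$ of $V$, which vanishes exactly where $A^j\subset U^j$ for all $j$.

At such a point $A\subset p(U)$. If also $U\in X_{\le f}$, this forces $p(U)=A$ and $U=A\oplus(U\cap M')$. Hence $s$ has no zeros on $G\times X_{<f}$, and its zero set on $G\times X_{\le f}$ is the image of the embedding
$$i:F_f\to G\times X,\qquad (A,B)\mapsto(A,A\oplus B).$$

At $i(A,B)$ the fibre of $V$ is $\operatorname{Hom}(A,R/A)\oplus\operatorname{Hom}(A,M'/B)$. The derivative of $s$ maps the tangent space of the factor $G$ isomorphically onto the first summand. It maps the fibre of $X_f\to F_f$ isomorphically onto the second summand, by $\phi\mapsto-\phi$. So the restriction of $s$ to $G\times\widetilde Z$ has zero set $i(Z)$, and it is transverse over the smooth points of $Z$.

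Lemma 3 gives $c_{\mathrm{top}}(V)\cap[G\times\widetilde Z]=i_*[Z]$. Since $s$ has no zeros on $G\times X_{<f}$, the class $\alpha'$ contributes nothing, and
$$c_{\mathrm{top}}(V)\cap([G]\times\alpha)=i_*\beta.\tag{3}$$

The pullback under $i$ of a tautological bundle of $X$ is the direct sum of the corresponding bundles of $G$ and $X'$. By induction, $H^*(X')$ is tautological. Therefore
$$i^*:H^*(G)\otimes\mathrm{Taut}(X)\to H^*(F_f)$$
is surjective. Choose $\xi\in H^*(G)\otimes\mathrm{Taut}(X)$ pairing nontrivially with $i_*\beta$.

By Lemma 1, $\xi\cdot c_{\mathrm{top}}(V)=\sum a_\nu\times b_\nu$ with $b_\nu\in\mathrm{Taut}(X)$. By (3), this class pairs nontrivially with $[G]\times\alpha$. So some $b_\nu$ pairs nontrivially with $\alpha$. ∎

## 4. The relations hold

From now on we consider only quiver Grassmannians. Let $X=\mathrm{Gr}_e(M)$ and let $L$ be any representation. Fix a linear projection $\rho:C^0(L,M)\to\operatorname{Hom}(L,M)$. For every $U\in X$, the map
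$$(\rho,\delta):C^0(L,U)\to\operatorname{Hom}(L,M)\oplus C^1(L,U)$$
is injective, because $\delta\phi=0$ implies $\rho\phi=\phi$. Its cokernels form a vector bundle $V_L$ on $X$, with
$$\operatorname{rk}V_L=[L,M]-\langle L,e\rangle,\qquad c_k(V_L)=\kappa_M(\gamma_{L,k}).$$
Chern classes vanish above the rank, and $X$ must be empty if this rank is negative. Hence
$$J_e(M)\subset I_e(M).\tag{4}$$

We record one more map. Since $\mathrm{id}-\rho$ kills $\ker\delta$, there is a linear map $h:C^1(L,M)\to C^0(L,M)$ with $h\delta=\mathrm{id}-\rho$. The formula $(x,y)\mapsto x+h(y)$ sends $(\rho\phi,\delta\phi)$ to $\phi$. It therefore induces a bundle map
$$\theta:V_L\to C^0(L,M/\mathcal U).$$

## 5. One almost split sequence gives one relation

The indecomposable preprojective representations are rigid and have endomorphism ring $\mathbb C$. They can be listed as $L_1,L_2,\dots$ so that
$$\operatorname{Hom}(L_a,L_b)\ne0\Rightarrow a\le b,\qquad \operatorname{Ext}^1(L_a,L_b)\neq0\Rightarrow a>b.\tag{5}$$

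Let $L$ be one of them. If $L$ is not projective, let $0\to\tau L\to E_L\to L\to0$ be the almost split sequence. If $L$ is projective, put $\tau L=0$ and $E_L=\operatorname{rad}L$. In both cases the indecomposable summands of $\tau L$ and $E_L$ precede $L$ in the list. For indecomposable $L'$, the almost split property gives
$$[L',\tau L\oplus L]-[L',E_L]=\begin{cases}1&\text{if }L'\cong L,\\0&\text{otherwise.}\end{cases}\tag{6}$$

**Proposition 5.** *Let $M'$ be preprojective, and put*
$$M=M'\oplus\tau L\oplus L,\qquad M^\circ=M'\oplus E_L,\qquad r=[L,M]-\langle L,e\rangle.$$
*Then $I_e(M^\circ)=I_e(M)+(\gamma_{L,r})$.*

*Proof.* Put $X=\mathrm{Gr}_e(M)$ and $X^\circ=\mathrm{Gr}_e(M^\circ)$, and let
$$Y=\{U\in X:L\subset U\subset L\oplus M'\}\cong\mathrm{Gr}_{e-\dim L}(M').$$
By Section 3, all three varieties are good and have tautological cohomology.

**Step 1: a surjection.** We have $I_e(M)\subset I_e(M^\circ)$. If $L$ is projective, this holds because $M^\circ\subset M$. Otherwise it follows from (1), because $M^\circ\le_{\deg}M$. In particular, we may assume that $X\neq\emptyset$.

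By (4) and (6), $\gamma_{L,r}\in I_e(M^\circ)$. Writing $\eta=c_r(V_L)$, we obtain a surjection
$$H^*(X)/(\eta)\to H^*(X^\circ).\tag{7}$$
We must show that it is injective.

**Step 2: Euler characteristics.** We use the identity of Caldero and Chapoton [CC]:
$$\chi(X)=\chi(X^\circ)+\chi(Y).\tag{8}$$
Here is its proof. By (2), the generating function $\sum_e\chi(\mathrm{Gr}_e(-))\,y^e$ is multiplicative on direct sums, so we may assume $M'=0$. If $L$ is projective, every proper subrepresentation of $L$ lies in $\operatorname{rad}L$, and (8) follows.

Otherwise, send $U\subset E_L$ to the pair $(A,C)$, where $A=U\cap\tau L$ and $C$ is the image of $U$ in $L$. The fibre over $(A,C)$ is an affine space if the induced extension of $C$ by $\tau L/A$ splits, and is empty otherwise. By the almost split property, this extension splits exactly when $(A,C)\ne(0,L)$. This gives (8).

**Step 3: reduction.** It suffices to prove that
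$$\operatorname{im}\big(H_*(Y)\to H_*(X)\big)\subset\eta\cap H_*(X).\tag{9}$$
Indeed, the tautological bundles of $X$ restrict to those of $Y$, up to trivial summands. So $H^*(X)\to H^*(Y)$ is surjective by Theorem A, and $H_*(Y;\mathbb F)\to H_*(X;\mathbb F)$ is injective for every field $\mathbb F$.

Multiplication by $\eta$ on $H^*(X;\mathbb F)$ is the transpose of the cap product with $\eta$. By (9), its rank is at least $\chi(Y)$. Hence, by (8),
$$\dim_{\mathbb F}\big((H^*(X)/(\eta))\otimes\mathbb F\big)\le\chi(X)-\chi(Y)=\chi(X^\circ).$$
The target of (7) is free of rank $\chi(X^\circ)$. So the kernel of (7) is a finitely generated direct summand that vanishes after tensoring with any field. It is therefore zero.

**Step 4: a section of $V_L$ vanishing exactly on $Y$.** We combine a section with a cosection, in the spirit of Kiem and Li [KL].

Let $\iota:L\to M$ be the inclusion, and let $s$ be the section of $V_L$ represented by $(\iota,0)$. It vanishes at $U$ exactly when $L\subset U$.

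Let $q:M\to\tau L$ be the projection. Let $\lambda:C^1(L,\tau L)\to\operatorname{Ext}^1(L,\tau L)\cong\mathbb C$ be the quotient map, with $\lambda=0$ if $L$ is projective. The natural isomorphism $\operatorname{Ext}^1(L,A)\cong\operatorname{Hom}(A,\tau L)^*$ shows that, for any homomorphism $a:A\to\tau L$,
$$\lambda(a\circ y)=0\ \text{ for all }y\in C^1(L,A)\iff a=0.\tag{10}$$
Define a section $\sigma$ of $V_L^*$ by $\sigma(x,y)=\lambda(q\circ y)$. It is well defined because $q\circ\delta\phi=\delta(q\phi)$. By (10), it vanishes at $U$ exactly when $q|_U=0$. Clearly $\sigma(s)=0$.

The bundle $V_L$ is a subquotient of a trivial bundle, so it inherits a Hermitian metric from a constant one. Let $\sigma^\dagger$ be the section of $V_L$ dual to $\sigma$, and put $u=s+\sigma^\dagger$. Since $\sigma(s)=0$,
$$|u|^2=|s|^2+|\sigma|^2.\tag{11}$$
Thus the zero set of $u$ is $Y$. The section $u$ is continuous, and it is $C^\infty$ on every smooth locally closed subvariety of $X$.

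**Step 5: cycles in $X$.** Write $M'=M_-\oplus M_+$, where $M_-$ collects the indecomposable summands strictly preceding $L$. By (5),
$$\operatorname{Hom}(L,M_-\oplus\tau L)=0,\qquad\operatorname{Ext}^1(M_-\oplus L,M_+)=0.$$
Also $\operatorname{Ext}^1(M_-,\tau L)=0$, since for non-projective $L$ this space is dual to $\operatorname{Hom}(L,M_-)$.

Apply Lemma 2 to $Y$ and the decomposition $M'=M_-\oplus M_+$. The stratum $Y_f$ is the vector bundle with fibres $\operatorname{Hom}(A,M_+/B)$ over
$$(A,B)\in F_f=\mathrm{Gr}_f(M_-)\times\mathrm{Gr}_{e-\dim L-f}(M_+).$$

Next apply (2) to the decomposition $M=(M_-\oplus L)\oplus(\tau L\oplus M_+)$. Let $\Sigma_f\subset X$ be the locally closed subvariety of triples of the form $(A\oplus L,\ 0\oplus B,\ \phi)$ with $(A,B)\in F_f$. By Lemma 1 and the vanishing statements above, $\Sigma_f$ is a vector bundle over $F_f$ with fibres
$$\operatorname{Hom}(A,M_+/B)\oplus W_{A,B},\qquad W_{A,B}=\operatorname{Hom}(A,\tau L)\oplus\operatorname{Hom}(L,M_+/B).$$
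The subbundle given by the first summand is $Y_f=Y\cap\Sigma_f$.

We have $[L,M]=1+\langle L,M_+\rangle$ and $\langle L,A\rangle=-\dim\operatorname{Ext}^1(L,A)=-[A,\tau L]$. Since $e=\dim A+\dim L+\dim B$, it follows that
$$r=\langle L,M_+/B\rangle-\langle L,A\rangle=\dim W_{A,B}.\tag{12}$$

Fix an irreducible closed $Z\subset F_f$, and let $P$ be the closure of $\Sigma_f|_Z$ in $X$. Then $P\cap\Sigma_f=\Sigma_f|_Z$, and this set is open in $P$. For $U\in P$, the projection of $U$ to $M_-$ has dimension vector at most $f$. Hence the zero set of $u$ on $P$ is
$$P\cap Y=Y_f|_Z\ \sqcup\ (P\cap Y_{<f}).$$
By (12), the irreducible variety $Y_f|_Z$ has codimension $r$ in $P$.

**Step 6: transversality.** Let $(A,B)$ be a smooth point of $Z$, and put $U_0=A\oplus L\oplus B$. Both $P$ and $Y_f|_Z$ are smooth at $U_0$. Let $v=(a,b)\in W_{A,B}$. For real $z$, let $U_z$ be the point $zv$ in the fibre of $\Sigma_f$ over $(A,B)$.

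Suppose that $du(v)=0$. By (11), both $ds(v)=0$ and $d\sigma(v)=0$.

* The element $\theta(s(U_z))$ is the composite $L\to M\to M/U_z$. It equals $-zb$ followed by the inclusion $M_+/B\subset M/U_z$. So $ds(v)=0$ gives $b=0$.
* For $y\in C^1(L,A)$, put $y_z=(\mathrm{id}_A,za)\circ y\in C^1(L,U_z)$. Then $\sigma_{U_z}(0,y_z)=z\,\lambda(a\circ y)$. So $d\sigma(v)=0$ gives $a=0$, by (10).

Thus the real-linear map $du$ is injective on $W_{A,B}$. By (12), it maps $W_{A,B}$ onto the fibre of $V_L$. So $u|_P$ is transverse at $U_0$.

Lemma 3 now gives, in $H_*(X)$,
$$\eta\cap[P]=\pm\big[\overline{Y_f|_Z}\big]+(\text{a class coming from }H_*(Y_{<f})).$$
By Lemma 2, the classes $[\overline{Y_f|_Z}]$ span $H_*(Y_{\le f})$ modulo $H_*(Y_{<f})$. Induction on $f$ proves (9). ∎

## 6. Proof of Theorem B

Call the passage from $M'\oplus E_L$ to $M'\oplus\tau L\oplus L$, as in Proposition 5, a *move*. The use of almost split sequences to change the numbers $[L,M]$ one at a time goes back to Riedtmann [Ri]. Here we also allow $L$ to be projective, and such moves increase the dimension.

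**Lemma 6.** *For preprojective $M$ and $T$, some finite sequence of moves leads from $M$ to a representation having $M\oplus T$ as a direct summand.*

*Proof.* Summands of $T$ can be added one at a time, so assume $T=L_a$. We use induction on $a$, for all $M$ simultaneously. The summands of $E_T$ precede $T$. So we can reach a representation $M\oplus E_T\oplus M''$; no moves are needed if $E_T=0$. One more move gives $M\oplus\tau T\oplus T\oplus M''$. ∎

Let $K_e$ be the kernel of $\Lambda_e\to H^*_{G_e}(\mathrm{Rep}_e^{\mathrm{pp}})$.

**Lemma 7.** *This map is surjective, and $K_e\subset I_e(M)$ for every preprojective $M$. For every $D$ there is a preprojective $T$ such that $I_e(T)$ and $K_e$ agree in degrees $\le D$.*

*Proof.* Suppose first that $Q$ is Dynkin. Then $\mathrm{Rep}_e^{\mathrm{pp}}=\mathrm{Rep}_e$ is a vector space, so the map is an isomorphism and $K_e=0$. Take $T$ semisimple with $\dim T_i=e_i+D$. Then $\mathrm{Gr}_e(T)$ is a product of ordinary Grassmannians, and there are no relations in degrees $\le D$.

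Now let $Q$ be arbitrary. For any $M$, the pairs $(x,\phi)$, with $x\in\mathrm{Rep}_e$ and $\phi:x\to M$ an injective homomorphism, form the principal $G_e$-bundle of frames of the $\mathcal U_i$ over $\mathrm{Gr}_e(M)$. If $M$ is preprojective, then so is $x$. Hence $\kappa_M$ factors through $H^*_{G_e}(\mathrm{Rep}_e^{\mathrm{pp}})$, and $K_e\subset I_e(M)$.

Up to isomorphism there are finitely many preprojective $x$ of dimension vector $e$. Say their indecomposable summands lie among $L_1,\dots,L_c$. A non-injective $L_a$ embeds in the middle term of the almost split sequence starting at $L_a$, whose summands come later in the list. By iterating, we find a preprojective $T_0$ into which all these $x$ embed, and each of whose indecomposable summands is injective or equal to some $L_b$ with $b>c$. By (5), $\operatorname{Ext}^1(x,T_0)=0$.

Thus $\mathrm{Rep}_e^{\mathrm{pp}}$ is the set of $x$ that embed in $T_0$ and satisfy $\operatorname{Ext}^1(x,T_0)=0$. This set is open, and the spaces $\operatorname{Hom}(x,T_0^m)$ form an equivariant vector bundle over it. In each fibre the non-injective maps have codimension at least $m$, because all $m$ components of such a map are non-injective. Therefore
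$$H^*_{G_e}(\mathrm{Rep}_e^{\mathrm{pp}})\to H^*(\mathrm{Gr}_e(T_0^m))$$
is an isomorphism in degrees $\le 2m-2$. Taking $T=T_0^m$ with $m$ large proves the last claim. Surjectivity follows from Theorem A applied to the $T_0^m$. ∎

*Proof of Theorem B.* Let $M$ be preprojective. By Theorem A and Lemma 7, it remains to show that
$$I_e(M)=K_e+J_e(M).$$
The inclusion $\supset$ follows from (4) and Lemma 7.

For the converse, fix $D$ and take $T$ as in Lemma 7. By Lemma 6, there are moves
$$M=M^{(0)}\to M^{(1)}\to\dots\to M^{(n)}$$
with $T\subset M^{(n)}$. In particular, $I_e(M^{(n)})\subset I_e(T)$.

Suppose that the $j$-th move uses the indecomposable $L$. By Proposition 5,
$$I_e(M^{(j-1)})=I_e(M^{(j)})+(\gamma_{L,r}),\qquad r=[L,M^{(j)}]-\langle L,e\rangle .$$
By (6), $[L,M^{(j)}]>[L,M^{(j-1)}]\ge[L,M]$. So $\gamma_{L,r}\in J_e(M)$. Combining all the moves gives
$$I_e(M)\subset I_e(T)+J_e(M).$$
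In degrees $\le D$, the right side equals $K_e+J_e(M)$. Since $D$ is arbitrary, the theorem follows. ∎

## 7. Proof of Theorem C

Part 1 follows from equation (1) and Theorem A.

For part 2, equation (1) and Theorem B identify the specialization map with the projection $\Lambda_e/J_e(N)\to\Lambda_e/J_e(M)$. Its kernel is generated by the defining generators of $J_e(M)$. Those with $k+\langle L,e\rangle>[L,N]$ already lie in $J_e(N)$ and can be omitted.

For part 3, it remains to treat a quiver $Q$ that is not Dynkin. It contains an extended Dynkin subquiver. Let $e$ be the minimal positive imaginary root of that subquiver. Choose non-isomorphic simple regular representations $R_1,R_2$ of the subquiver with dimension vector $e$, and let $M=R_1\oplus R_2$, extended by zero to $Q$.

Over the subquiver, a subrepresentation of $M$ has no preinjective summand. If it has dimension vector $e$, then it has defect zero, and so it is regular. The regular representations form an abelian category in which $R_1$ and $R_2$ are non-isomorphic simple objects. Hence $\mathrm{Gr}_e(M)=\{R_1,R_2\}$ consists of two points.

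On the other hand, $M$ degenerates to a semisimple representation, whose quiver Grassmannian is a product of Grassmannians and is connected. So this specialization map is not surjective on $H^0$. ∎

## 8. Complements

**Degree zero.** For Dynkin quivers, the degree-zero part of Theorem B says that $\mathrm{Gr}_e(M)$ is nonempty exactly when $[L,M]\ge\langle L,e\rangle$ for all indecomposable $L$, and that it is then connected. This recovers the nonemptiness criterion of Möllenhoff and Reineke [MR].

**Every positive root is needed.** Fix an indecomposable $L$, and take $M=E_L$ and $e=\dim L$. Then $[L,M]=0<1=\langle L,e\rangle$, so the cohomology ring is zero. By (6), the relations attached to all other indecomposables also hold for $\tau L\oplus L$, whose quiver Grassmannian is nonempty. So the relations attached to $L$ cannot be omitted from Theorem B.

**An example in type $D_4$.** Take the quiver with arrows $i\to0$ for $i=1,2,3$, and write $p_i=1+\sum_k c_{i,k}t^k$. The twelve series $\sum_k\gamma_{L,k}t^k$ are
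$$\frac1{p_0},\quad\frac1{p_i},\quad\frac{p_0}{p_i},\quad\frac{p_0}{p_ip_j},\quad\frac{p_0}{p_1p_2p_3},\quad\frac{p_0^2}{p_1p_2p_3},$$
where $i\ne j$ lie in $\{1,2,3\}$.

Let $M$ be given by three general planes $H_i\subset\mathbb C^3$, and let $e_0=2$ and $e_1=e_2=e_3=1$. Then $\mathrm{Gr}_e(M)$ is the blow-up of $\mathbb P^2$ in three points. With $a=c_{0,1}$, $b=c_{0,2}$ and $x_i=c_{i,1}$, Theorem B gives
$$H^*(\mathrm{Gr}_e(M))=\mathbb Z[a,b,x_1,x_2,x_3]/(x_i^2,\ a^2-b,\ ax_i-b,\ x_ix_j-b).$$
For the degeneration $N$ with $H_1=H_2\ne H_3$, Theorem C shows that the kernel of specialization is generated by $x_1x_2-b$.
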